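\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tO}{\tilde{O}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}

\title{Short Proofs of the Approximation Lower Bounds\\
for Graph Diameter and Eccentricities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Backurs, Roditty, Segal, Vassilevska Williams and Wein [STOC 2018] proved that
the known $\tO(m^{3/2})$ time approximation algorithms for Diameter and
Eccentricities have conditionally optimal running times. Their proofs rest on
one theorem: if $k$-Orthogonal Vectors is hard, then telling $S$-$T$ Diameter
$k$ from $3k-2$ takes $n^{1+1/(k-1)-o(1)}$ time.

We give a half-page proof of this theorem. Earlier reductions label vertices
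with arrays of coordinates and specify which vector must be $1$ in which entry.
We replace the arrays by plain sets of vectors, obtained from a short gap lemma.

The same sets let us replace the three Diameter constructions of Backurs et al.\
by a single graph whose vertices carry binary trees. It has three kinds of
edges, and it yields the strongest known form of their bounds, the $k$ vs $2k-1$
theorem of Dalirrooyfard, Li and Vassilevska Williams [FOCS 2021] for undirected
unweighted graphs, in under two pages.
\end{abstract}

\section{Introduction}

The Eccentricity of a vertex is its largest distance to another vertex, and the
Diameter of a graph is its largest Eccentricity. In an undirected graph with $n$
vertices and $m$ edges, one breadth-first search approximates the Diameter
within a factor of $2$. In $\tO(m^{3/2})$ time one can approximate the Diameter
within $3/2$ and all Eccentricities within $5/3$~\cite{RV13,CLR14}.

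Backurs et al.~\cite{BRSVW18} showed that the exponent $3/2$ cannot be lowered
unless the Strong Exponential Time Hypothesis (SETH) fails. They reduced
$k$-Orthogonal Vectors ($k$-OV) to $S$-$T$ Diameter, which asks for the largest
distance between a vertex of a given set $S$ and a vertex of a given set $T$.
They then added gadgets to this one construction to treat Eccentricities and
Diameter.

\subsection{Our contributions}

We ask the following.
\begin{center}
{\bf Main Question:} {\em How much of the machinery in these reductions is needed?}
\end{center}
We give short, self-contained proofs of three known theorems. Each assumes the
$k$-OV Conjecture, which SETH implies, and each holds for undirected unweighted
graphs with $m=\tO(n)$. The first is the central theorem of Backurs et al.

\begin{theorem}[$S$-$T$ Diameter; {\cite[Theorem 5]{BRSVW18}}]\label{thm:st}
Fix $k\ge2$. Deciding whether the $S$-$T$ Diameter is $k$ or at least $3k-2$
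takes $n^{1+1/(k-1)-o(1)}$ time.
\end{theorem}

\begin{theorem}[Eccentricities; \cite{BRSVW18}]\label{thm:ecc}
Fix $k\ge2$ and $\eps>0$. Approximating all Eccentricities within a factor of
$\frac{4k-3}{2k-1}-\eps$ takes $n^{1+1/(k-1)-o(1)}$ time, even when $m=O(n)$.
\end{theorem}

\begin{theorem}[Diameter; \cite{DLV21}]\label{thm:diam}
Fix $k\ge3$ and $\eps>0$. Approximating the Diameter within a factor of
$\frac{2k-1}{k}-\eps$ takes $n^{1+1/(k-1)-o(1)}$ time.
\end{theorem}

Theorem~\ref{thm:diam} contains all three Diameter approximation bounds
of~\cite{BRSVW18}. With $k=3$ it rules out $O(n^{3/2-\delta})$ time, for
$\delta>0$, for every ratio below $5/3$. This covers their unweighted bound of
$8/5$ (their Theorem~1) and their weighted bound of $5/3$. It also covers their
directed bound of $\frac{5k-7}{3k-4}$, since
$(2k-1)(3k-4)-k(5k-7)=(k-2)^2$. We do not revisit their algorithms or their
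separate bound for directed Eccentricities.

\paragraph{What is simpler.}
We first compute a small family of sets of vectors (Lemma~\ref{lem:gap}). No set
contains a solution, and if there is no solution then any $2k-2$ vectors lie in
a common set. After this step, coordinates play no role. The only test in any of
our graphs is whether some vectors belong to a set.

For $S$-$T$ Diameter we keep the layered shape of the graph of~\cite{BRSVW18}.
The position-dependent coordinate conditions disappear, and one observation about
common prefixes replaces the analysis of how a path moves among the layers.

The largest saving is for Diameter. The proof of Theorem~\ref{thm:diam}
in~\cite{DLV21} uses configurations made of many stacks, a root stack with a size
constraint, and $O(k^2)$ tagged coordinate arrays per vertex. Our vertices consist
of one binary tree and one label. One path handles every pair of vertices when
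there is no solution. When there is a solution, we follow the lifetime of one
tree node.

\subsection{Related work}

Roditty and Vassilevska Williams~\cite{RV13} proved the $2$ vs $3$ bound for
Diameter. After~\cite{BRSVW18}, Li~\cite{Li21} gave a short proof of the case
$k=3$ of Theorem~\ref{thm:diam}, and Bonnet~\cite{Bon21} proved the case $k=4$.
Li~\cite{Li21} and Dalirrooyfard and Wein~\cite{DW21} independently handled all
$k$ in directed graphs, and Dalirrooyfard, Li and Vassilevska
Williams~\cite{DLV21} did so in undirected graphs.

We borrow several ideas from these papers. Moving vectors between two stacks is
implicit in~\cite{BRSVW18} and explicit in~\cite{DLV21}. Our switch edges are
the coordinate-change edges of~\cite{Li21,DLV21}, and the gadget of
Section~\ref{sec:ecc} is from~\cite{BRSVW18}. For $k=3$ our Diameter graph is
essentially Li's, and we claim no gain over his proof for that single value. The
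gain is in the statements for general $k$.

Lemma~\ref{lem:gap} is a constant-gap reduction for parameterized Set Cover.
Hardness of that gap problem is due to Karthik, Laekhanukit and
Manurangsi~\cite{KLM19}, and Lin~\cite{Lin19} gave an elementary reduction using
universal sets. A constant gap is enough for us, and we prove it directly. Jin,
Kirkpatrick, Vassilevska Williams and Wein~\cite{JKVW25} used gap Set Cover in
lower bounds for $k$-Center. We are not aware of an earlier use for Diameter, or
of an earlier version of the tree construction.

Refutations of SETH were announced in October 2026. Chukhin~\cite{Chu26} gives an
account and notes that the $k$-OV Conjecture remains open. We make no use of
these announcements. What we prove are unconditional reductions from $k$-OV.

\subsection{Organization}

Section~\ref{sec:prelim} defines $k$-OV and proves the gap lemma.
Sections~\ref{sec:st}, \ref{sec:ecc} and~\ref{sec:diam} prove
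Theorems~\ref{thm:st}, \ref{thm:ecc} and~\ref{thm:diam}, respectively.
Section~\ref{sec:diam} depends only on Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k\ge2$ is a constant, and hidden constants and exponents may depend
on it. We identify a vector in $\{0,1\}^d$ with the subset of $[d]$ on which it
is $1$.

An instance of $k$-OV is a set $A$ of $N$ vectors. A \emph{solution} is a tuple
$a_1,\dots,a_k\in A$ with empty intersection. We assume that the vectors in any
solution are distinct. The usual version, with lists $W_1,\dots,W_k$, reduces to
this one: add $k$ new coordinates, and give the vectors of $W_h$ all of them
except the $h$-th. A solution must then take one vector from each list.

The \emph{$k$-OV Conjecture} states that, for $d=\lceil\log^2N\rceil$, no
algorithm solves $k$-OV in $O(N^{k-\eps})$ time for any $\eps>0$. It follows from
SETH by Williams's reduction~\cite{Wil05} and the sparsification
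lemma~\cite{IPZ01}.

Each reduction below runs in $N^{k-1}\poly(d)$ time and outputs a graph with at
least $N^{k-1}$ vertices. For $d=\lceil\log^2N\rceil$ the graph therefore has
$m=\tO(n)$. An $O(n^{1+1/(k-1)-\delta})$ time algorithm that separates the two
cases of the reduction, with $0<\delta<1/(k-1)$, would solve $k$-OV in
$\tO(N^{k-(k-1)\delta})$ time. So it suffices to give the reductions. Our graphs
are connected whenever there is no solution, so the bounds also apply to
algorithms that require a connected input.

\begin{lemma}[Gap lemma]\label{lem:gap}
In $N\poly(d)$ time one can compute a family $\X$ of $\poly(d)$ nonempty subsets
of $A$ such that:
\begin{enumerate}
\item no member of $\X$ contains a solution;
\item if $A$ has no solution, then any $2k-2$ vectors of $A$ lie in a common
member of $\X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=2k-2$. A \emph{certificate} is a list $p_1,\dots,p_K$ of subsets of $[d]$,
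each of size at most $K^k$, any $k$ of which (repetitions allowed) have a common
element. There are $\poly(d)$ certificates. For each one, put in $\X$ the set
$\{a\in A: a\supseteq p_h\text{ for some }h\}$, unless it is empty. Any $k$
vectors of this set have a common element, which proves~(1).

For (2), let $c_1,\dots,c_K\in A$. Choose a common element for each of the $K^k$
$k$-tuples of these vectors, and let $Z$ be the set of chosen elements. Then
$c_1\cap Z,\dots,c_K\cap Z$ is a certificate, and its set contains every $c_h$.
\end{proof}

Given a solution $a_1,\dots,a_k$, we write $b_1,\dots,b_k$ for the same vectors
in reverse order, so $b_j=a_{k+1-j}$. Part~(1) of the lemma gives:
\begin{equation}\label{eq:key}
\text{if $x\in\X$ contains $a_1,\dots,a_i$ and $b_1,\dots,b_j$, then $i+j\le k-1$.}
\end{equation}

\section{$S$-$T$ Diameter hardness}\label{sec:st}

The following reduction implies Theorem~\ref{thm:st}.

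\begin{theorem}\label{red:st}
From a $k$-OV instance one can build, in $N^{k-1}\poly(d)$ time, an undirected
unweighted graph with disjoint vertex sets $S$ and $T$ such that:
\begin{enumerate}
\item if there is no solution, then $\dist(s,t)=k$ for all $s\in S$ and $t\in T$;
\item if there is a solution, then $\dist(\alpha,\beta)\ge3k-2$ for some
$\alpha\in S$ and $\beta\in T$.
\end{enumerate}
\end{theorem}

\paragraph{Construction of the graph}
Let $S$ and $T$ be two copies of the set of words of length $k-1$ over the
alphabet $A$. The \emph{middle} vertices are the triples $(u,x,v)$, where
$x\in\X$ and $u,v$ are words over $x$ of total length $k-2$. Write $w^-$ for $w$
without its last letter, and $\emptyset$ for the empty word. For every $x\in\X$
and all nonempty words $s,u,v,t$ over $x$ with $|s|=|u|+|v|=|t|=k-1$, where
$s\in S$ and $t\in T$, add the edges
\[
s\sim(s^-,x,\emptyset),\qquad
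(u,x,v^-)\sim(u^-,x,v),\qquad
(\emptyset,x,t^-)\sim t .
\]
There are at most $kN^{k-1}|\X|$ edges. Place $S$ in layer $0$, the triple
$(u,x,v)$ in layer $|v|+1$, and $T$ in layer $k$. Every edge joins consecutive
layers, so every path from $S$ to $T$ has length at least $k$.

\paragraph{Case 1: no solution exists}
Given $s\in S$ and $t\in T$, take $x\in\X$ containing their $2k-2$ letters. Go
from $s$ to $(s^-,x,\emptyset)$. In $k-2$ steps erase $s^-$ while writing $t^-$,
and then go to $t$. This path has length $k$.

\paragraph{Case 2: a solution exists}
Let the \emph{left word} of $s\in S$ be $s$, that of $(u,x,v)$ be $u$, and that
of $t\in T$ be empty. An edge adds or removes at most one letter of the left
word, always at its end. So two words of $S$ whose longest common prefix has
length $i$ are at distance at least $2(k-1-i)$. By symmetry the same holds
in~$T$.

Let $\alpha=a_1\cdots a_{k-1}\in S$ and $\beta=b_1\cdots b_{k-1}\in T$. Any path
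from $\alpha$ to $\beta$ has a subpath from some $s\in S$ to some $t\in T$ whose
interior vertices are all middle vertices. These share one set $x$, which
contains all letters of $s$ and $t$. Let $i$ be the length of the longest common
prefix of $s$ and $\alpha$, and let $j$ be that of $t$ and $\beta$.
By~\eqref{eq:key}, $i+j\le k-1$. The path therefore has length at least
\[
2(k-1-i)+k+2(k-1-j)\ \ge\ 3k-2 .
\]
This proves Theorem~\ref{red:st}.\qed

\paragraph{The dependence on $d$.}
Our exponent of $d$ is larger than in the size bound $O(kN^{k-1}d^{k-1})$
of~\cite[Theorem 7]{BRSVW18}. This affects none of the lower bounds. If that size
is wanted, the proof above also works with their labels. Start from lists
$W_1,\dots,W_k$ of $N$ vectors each. Draw the $h$-th letter of $s$ and $u$ from
$W_h$, and that of $t$ and $v$ from $W_{k+1-h}$. Let $x$ range over $[d]^{k-1}$,
and keep all triples and all edges between them. Keep the edge
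$s\sim(s^-,x,\emptyset)$ if $x_\ell\in s_h$ whenever $h\le k-\ell$, and the edge
$(\emptyset,x,t^-)\sim t$ if $x_\ell\in t_h$ whenever $h\le\ell$. In Case~1 choose
$x_\ell\in s_1\cap\dots\cap s_{k-\ell}\cap t_1\cap\dots\cap t_\ell$. In Case~2,
$i+j\ge k$ would put $x_{k-i}$ in all of $a_1,\dots,a_k$, so again $i+j\le k-1$.

\section{Lower bounds for Eccentricities}\label{sec:ecc}

\begin{proof}[Proof of Theorem~\ref{thm:ecc}]
Take the graph of Section~\ref{sec:st}. Join each $s\in S$ to one new vertex $y$
by its own path of length $k-1$, and hang a path of length $k-1$ from each
$t\in T$. Attach enough pendant vertices to $y$ to make $m=O(n)$.

Suppose there is no solution, and let $s\in S$. The paths to $y$ and the pendant
vertices are within distance $2k-2$ of $s$. Every other vertex is within distance
$k-1$ of $T$. In particular, a middle vertex $(u,x,v)$ reaches $T$ in $|u|+1$
steps by repeatedly writing any letter of $x$. So $s$ has Eccentricity at most
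$2k-1$.

Suppose there is a solution. A path from $\alpha$ to $\beta$ that avoids $y$ has
length at least $3k-2$ by Theorem~\ref{red:st}. A path through $y$ has length at
least $2(k-1)+k=3k-2$ as well. The end of the path hanging from $\beta$ is thus
at distance at least $4k-3$ from $\alpha$. The largest estimate over $S$
separates the two cases.
\end{proof}

\section{Diameter lower bounds}\label{sec:diam}

The following reduction implies Theorem~\ref{thm:diam}.

\begin{theorem}\label{red:diam}
Let $k\ge3$. From a $k$-OV instance one can build, in $N^{k-1}\poly(d)$ time, an
undirected unweighted graph whose Diameter is at most $k$ if there is no
solution, and at least $2k-1$ if there is one.
\end{theorem}

\subsection{Warm-up: $3$ vs $5$}

This is Li's construction~\cite{Li21}, written with the sets of
Lemma~\ref{lem:gap}. The \emph{outer} vertices are the pairs $(a,c)\in A^2$, and
the \emph{inner} vertices are the pairs $(a,x)$ with $a\in x\in\X$. Join $(a,c)$
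to $(a,x)$ if $c\in x$, and join two inner vertices if they agree in one entry.

If there is no solution, take two vertices with first entries $a$ and $a'$, and a
set $x$ containing all their vectors. They are within distance $3$ via $(a,x)$ and
$(a',x)$. If $a_1,a_2,a_3$ is a solution, a path from $(a_1,a_2)$ to $(a_3,a_2)$
first visits some $(a_1,x)$ with $a_3\notin x$, and last visits some $(a_3,x')$
with $a_1\notin x'$. These two vertices are not adjacent. Their only possible
common neighbors are $(a_3,x)$ and $(a_1,x')$, which do not exist. So the path has
length at least $5$.

\subsection{$k$ vs $2k-1$ unweighted undirected construction}

In Section~\ref{sec:st}, a middle vertex holds two words under one set. To bring
all pairs of vertices close together, we let this whole object act as a single
word under a new set. The old set is remembered as a node of a tree, and it can
be discarded only when one of its two subtrees has been erased.

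\paragraph{Construction of the graph}
Let $r=k-2$. A \emph{tree} is a rooted tree in which each internal node has a
left child and a right child. Leaves are labelled by vectors of $A$. Internal
nodes are labelled by members of $\X$ or by a dummy symbol $\bot$. The two
\emph{sides} of a tree are the left and right subtrees of its root.

To \emph{delete} a leaf, remove it and its parent, and let its sibling take the
parent's place. Let $U^L$ and $U^R$ be the results of deleting from $U$ the last
(rightmost) leaf of the left side and of the right side, respectively.

For each tree $P$ with $r$ leaves, create an \emph{outer} vertex $(P,c)$ for every
$c\in A$, and an \emph{inner} vertex $(P,x)$ for every $x\in\X$ that contains all
leaves of $P$. There are three kinds of edges.
\begin{itemize}
\item An \emph{outer edge} joins $(P,c)$ to the inner vertex $(P,x)$ if $c\in x$.
\item A \emph{switch} joins any two inner vertices $(P,x)$ and $(P,x')$.
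\item A \emph{shift} joins $(U^L,x)$ to $(U^R,x)$, for every tree $U$ with $r+1$
leaves whose root is labelled by a set $x\in\X$ containing all its leaves.
\end{itemize}
Loops and repeated edges are dropped. There are $N^\ell\poly(d)$ trees with
$\ell\le r+1$ leaves, so the graph can be built in $N^{k-1}\poly(d)$ time.

\paragraph{Case 1: no solution exists}
Take any two vertices, with trees $P$ and $Q$. Together they involve at most
$2k-2$ vectors, so some $x\in\X$ contains all of these. The two vertices are
within distance $1$ of $(P,x)$ and $(Q,x)$, respectively.

Let $P_h$ be $P$ with all but its first $h$ leaves deleted, and define $Q_h$
likewise. For $h=1,\dots,r$, let $U_h$ have root label $x$, left side $P_{r+1-h}$
and right side $Q_h$. Then $U_1^R=P$, $U_h^L=U_{h+1}^R$ for $h<r$, and $U_r^L=Q$.
So at most $r$ shifts lead from $(P,x)$ to $(Q,x)$, and the distance is at most
$r+2=k$.

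\paragraph{Case 2: a solution exists}
Let $P$ and $Q$ be trees with leaves $a_1,\dots,a_r$ and $b_1,\dots,b_r$ from left
to right, and with all internal nodes labelled $\bot$. Let $\alpha=(P,a_{k-1})$ and
$\beta=(Q,b_{k-1})$. We show that $\dist(\alpha,\beta)\ge2k-1$.

Consider a shortest path from $\alpha$ to $\beta$; if there is none, we are done.
The neighbors of an outer vertex form a clique, so only the first and last edges
of the path are outer edges. We must therefore find $2k-3=2r+1$ shifts and
switches. Let $x_\alpha$ and $x_\beta$ be the sets of the first and last inner
vertices. They contain $a_1,\dots,a_{k-1}$ and $b_1,\dots,b_{k-1}$, respectively,
so~\eqref{eq:key} gives
\begin{equation}\label{eq:ends}
a_1\in x_\alpha\setminus x_\beta,\qquad b_1\in x_\beta\setminus x_\alpha .
\end{equation}

Along the path, only switches change the set and only shifts change the tree.
Let $U_t$ now denote the tree defining the $t$-th shift of the path. This shift
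first \emph{inserts} a leaf and its parent into the current tree, producing $U_t$,
and then deletes another leaf and its parent. Each of the two leaves is last on
its side of $U_t$.

All other nodes keep their identities. While they are present, two leaves keep
their order and their lowest common ancestor, and a leaf stays in the left
subtree of a given node, in its right subtree, or outside both. We call the leaves
of $P$ the \emph{$a$-leaves} and the leaves of $Q$ the \emph{$b$-leaves}, and we
name them by their vectors.

\begin{claim}\label{claim:order}
\begin{enumerate}
\item[(a)] If $z$ is an internal node of $U_t$ other than the root, then shift $t$
neither inserts nor deletes a leaf in the left subtree of $z$.
\item[(b)] The $a$-leaves are all deleted, in the order $a_r,\dots,a_1$, and no
leaf is ever inserted between two of them. The $b$-leaves are all inserted, in the
order $b_1,\dots,b_r$.
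\end{enumerate}
\end{claim}

\begin{proof}
For (a), a leaf in the left subtree of $z$ is not last on its side, since the
right subtree of $z$ comes after it.

For (b), the lowest common ancestor of two $a$-leaves is labelled $\bot$, so it is
not the root of $U_t$. The $a$-leaves of $U_t$ thus lie on one side. Only the last
of them can be deleted, and nothing can be inserted between them. The vector $a_1$
does not occur in $Q$, so $a_1$ is eventually deleted. For the $b$-leaves, read the
path backwards.
\end{proof}

\paragraph{Case 2.1: $a_1$ is deleted by an earlier shift than the one inserting $b_1$}
By Claim~\ref{claim:order}(b), $r$ shifts delete the $a$-leaves and $r$ later
shifts insert the $b$-leaves. By~\eqref{eq:ends} there is also a switch. This gives
$2r+1$ edges.

\paragraph{Case 2.2: $a_1$ and $b_1$ are both leaves of some $U_t$}
Reversing the path exchanges the roles of the $a$'s and the $b$'s, so we may assume
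that $a_1$ lies to the left of $b_1$. Let $z$ be the root at the shift that deletes
$a_1$, and let $x$ be its label. Since $a_1$ is then last on its side, $a_1$ lies in
the left subtree of $z$ and $b_1$ in the right subtree.

The path visits an inner vertex with set $x$, and $x$ contains both $a_1$ and $b_1$.
By~\eqref{eq:ends}, $x$ differs from $x_\alpha$ and $x_\beta$, so there are at least
two switches. It remains to find $2r-1$ shifts.

As $x\ne\bot$, the node $z$ belongs to neither $P$ nor $Q$. So it is inserted by
some shift $f$ and removed by some shift $g\ge f$. Let $a_1,\dots,a_i$ be the
$a$-leaves of $U_f$, and let $b_1,\dots,b_j$ be the $b$-leaves of $U_g$.
\begin{itemize}
\item In $U_f$, the inserted leaf is a child of $z$. It is the right child, because
the left subtree contains $a_1$. It does not lie between two $a$-leaves, so all of
$a_1,\dots,a_i$ lie in the left subtree of $z$. By Claim~\ref{claim:order}(a) they
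are still there at the first shift whose root is $z$. Hence $x$ contains
$a_1,\dots,a_i$.
\item In $U_g$, the deleted leaf is a child of $z$. It is the left child, because the
right subtree contains $b_1$. By Claim~\ref{claim:order}(a), $z$ is the root of
$U_g$. Hence $x$ contains $b_1,\dots,b_j$, and only the right subtree of $z$ survives
shift $g$.
\end{itemize}
None of the $r$ leaves present just before shift $f$ is ever in the right subtree of
$z$. So the shifts $f,\dots,g$ delete all of them, and there are at least $r$ such
shifts. In addition, $r-i$ shifts before $f$ delete $a$-leaves, and $r-j$ shifts
after $g$ insert $b$-leaves. By~\eqref{eq:key}, $i+j\le k-1=r+1$. The number of
shifts is therefore at least
\[
(r-i)+r+(r-j)\ \ge\ 2r-1 .
\]
This proves Theorem~\ref{red:diam}.\qed

\begin{thebibliography}{BRSVW18}

\bibitem[Bon21]{Bon21}
\'E. Bonnet.
4 vs 7 sparse undirected unweighted Diameter is SETH-hard at time $n^{4/3}$.
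In \emph{ICALP}, 2021. arXiv:2101.02312.

\bibitem[BRSVW18]{BRSVW18}
A. Backurs, L. Roditty, G. Segal, V. Vassilevska Williams, and N. Wein.
Towards tight approximation bounds for graph diameter and eccentricities.
In \emph{STOC}, 2018. Theorem numbers refer to arXiv:1808.08494.

\bibitem[Chu26]{Chu26}
N. Chukhin.
Exhaustive search is hard to beat in constant depth for Hyperclique and
Orthogonal Vectors. arXiv:2611.06231, 2026.

\bibitem[CLR$^+$14]{CLR14}
S. Chechik, D. H. Larkin, L. Roditty, G. Schoenebeck, R. E. Tarjan, and
V. Vassilevska Williams.
Better approximation algorithms for the graph diameter. In \emph{SODA}, 2014.

\bibitem[DLV21]{DLV21}
M. Dalirrooyfard, R. Li, and V. Vassilevska Williams.
Hardness of approximate diameter: now for undirected graphs.
In \emph{FOCS}, 2021. arXiv:2106.06026.

\bibitem[DW21]{DW21}
M. Dalirrooyfard and N. Wein.
Tight conditional lower bounds for approximating diameter in directed graphs.
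In \emph{STOC}, 2021. arXiv:2011.03892.

\bibitem[IPZ01]{IPZ01}
R. Impagliazzo, R. Paturi, and F. Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. Syst. Sci.}, 63(4):512--530, 2001.

\bibitem[JKVW25]{JKVW25}
C. Jin, Y. Kirkpatrick, V. Vassilevska Williams, and N. Wein.
Beyond 2-approximation for $k$-Center in graphs. arXiv:2503.09468, 2025.

\bibitem[KLM19]{KLM19}
Karthik C. S., B. Laekhanukit, and P. Manurangsi.
On the parameterized complexity of approximating dominating set.
\emph{J. ACM}, 66(5), 2019.

\bibitem[Li21]{Li21}
R. Li.
Settling SETH vs.\ approximate sparse directed unweighted diameter
(up to (NU)NSETH). In \emph{STOC}, 2021. arXiv:2008.05106.

\bibitem[Lin19]{Lin19}
B. Lin.
A simple gap-producing reduction for the parameterized set cover problem.
In \emph{ICALP}, 2019. arXiv:1902.03702.

\bibitem[RV13]{RV13}
L. Roditty and V. Vassilevska Williams.
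Fast approximation algorithms for the diameter and radius of sparse graphs.
In \emph{STOC}, 2013.

\bibitem[Wil05]{Wil05}
R. Williams.
A new algorithm for optimal 2-constraint satisfaction and its implications.
\emph{Theor. Comput. Sci.}, 348(2--3):357--365, 2005.

\end{thebibliography}

\end{document}
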